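# Continuous pathwise solvability of multidimensional stochastic integral equations without commutativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a diffusion with smooth, bounded, uniformly non-degenerate coefficients, in any dimension, is the image of Brownian motion under a non-anticipative map that is continuous on the whole path space for locally uniform convergence. The theory of Doss and Sussmann provides such a map only when the dispersion vector fields commute. We replace commutativity by involutivity, which is automatic in the non-degenerate case. The price is a non-anticipative rotation of the noise, which can be kept arbitrarily close to the identity. The map is constructed path by path, and solves the equation under every semimartingale measure.

## 1 Introduction

A stochastic integral equation (SIE) turns a noise path into a state path. One would like this input-output map to be non-anticipative, defined without reference to a probability measure, and continuous for uniform convergence. For a single noise, such maps go back to Lamperti (1964), Doss (1977) and Sussmann (1978). Karatzas and Ruf (2016) extended the theory on the line to non-smooth dispersions. They also required one and the same map to solve the equation under every semimartingale measure.

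With several noises, the method works only for commuting vector fields. Otherwise, small rapid loops of the input produce a drift of order one along a Lie bracket; see McShane (1972), Sussmann (1978), and Friz and Oberhauser (2008). Lyons (1991) showed that no Banach norm carrying Wiener measure makes the area integral continuous. Rough path theory (Lyons, 1998) recovers continuity by adding iterated integrals to the input and strengthening the topology.

These obstructions concern a fixed dispersion matrix $\sigma$. The law of a diffusion, however, depends only on $\sigma\sigma^\top$, and does not change when the noise increments undergo an adapted rotation. In the present work we prove that **this freedom removes the obstruction**, for all non-degenerate equations with smooth bounded coefficients and for involutive degenerate ones. Continuity then holds at every continuous input, however rough, with no iterated integrals and no change of topology.

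The closest earlier work known to us is that of Cruzeiro, Malliavin and Thalmaier (2004). They rotate the noise of an elliptic diffusion to obtain a numerical scheme of strong order one without iterated integrals; their estimates are probabilistic and do not concern continuity. Cont and Lim (2024) describe bicausal Monge transports between laws of diffusions in terms of adapted rotations. Our proof borrows three further ideas:

- discretization along oscillation times (Bichteler, 1981; Karandikar, 1995);
- coupling by alignment of the gradients of distance functions (Kendall, 1986);
- control of a vector through its currently worst direction (Blackwell, 1956).

**Overview:** Section 2 introduces the equation. Section 3 states the main theorem and its consequences, and Section 4 gives examples. Section 5 develops a family of Lamperti-type transformations and proves the key steering lemma. Section 6 contains the proof of the theorem.

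## 2 Setup and notation

### 2.1 Path space

Fix integers $2\le d\le N$. We equip $\Omega=C([0,\infty);\mathbb R^d)$ and $\Xi=C([0,\infty);\mathbb R^N)$ with the topology of locally uniform convergence. Let $W$ be the coordinate process on $\Omega$, with the right-continuous version of its natural filtration.

As in Karatzas and Ruf (2016), $\mathfrak P$ denotes the set of probability measures under which $W$ is a semimartingale. It contains Wiener measure $\mathbb P_*$, and the point mass at any path of locally finite variation. A functional is *non-anticipative* if its value at time $t$ depends only on $\omega|_{[0,t]}$.

We write $\mathbb S$ for the unit sphere of $\mathbb R^d$, and $P_\nu=\mathrm{Id}-\nu\nu^\top$ for $\nu\in\mathbb S$.

### 2.2 Ingredients of the stochastic integral equation

The following assumptions are in force throughout.

- **(A1)** The function $\sigma=(\sigma_1,\dots,\sigma_d):\mathbb R^N\to\mathbb R^{N\times d}$ and its derivatives of all orders are bounded, and $\sigma^\top\sigma$ is uniformly positive definite.
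- **(A2)** The columns are *involutive*: $[\sigma_i,\sigma_k]=\sum_j\lambda_{ik}^j\sigma_j$ for some functions $\lambda_{ik}^j$.
- **(A3)** The function $b:[0,\infty)\times\mathbb R^N\to\mathbb R^N$ is bounded, Borel, and Lipschitz in space uniformly in time.

Condition (A2) is automatic when $N=d$. By (A1), the $\lambda_{ik}^j$ and all their derivatives are bounded.

By Frobenius' theorem, the range of $\sigma$ is tangent to a foliation. We give each leaf the metric in which $\sigma_1,\dots,\sigma_d$ are orthonormal. Its geodesics solve
$$
\dot x=\sigma(x)p,\qquad \dot p_k=\sum_{i,j}\lambda_{ik}^j(x)\,p_ip_j, \tag{2.1}
$$
and $|p|$ is constant along them. Let $\Theta_x(v)$ be the position at time one of the solution started at $(x,v)$. For $|v|\le1$, the function $\Theta_x(v)-x$ has bounded derivatives of all orders, and
$$
\Theta_x(v)=x+\sigma(x)v+\frac12\sum_{i,j}\kappa_{ij}(x)v_iv_j+O(|v|^3). \tag{2.2}
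$$
This defines smooth bounded vector fields $\kappa_{ij}=\kappa_{ji}$.

We study the SIE
$$
X(\cdot)=x_0+\int_0^\cdot\sigma(X)\,dV+\frac12\sum_{i,j}\int_0^\cdot\kappa_{ij}(X)\,d\langle V_i,V_j\rangle+\int_0^\cdot b(t,X)\,dt,
\qquad V=\int_0^\cdot U\,dW, \tag{2.3}
$$
where $U$ is a progressively measurable process with values in $SO(d)$.

**Definition 2.1.** A *pathwise solution up to rotation* is a pair of non-anticipative Borel maps $\mathfrak X:\Omega\to\Xi$ and $\mathfrak U:[0,\infty)\times\Omega\to SO(d)$, the latter right-continuous in time, such that $X=\mathfrak X(W)$ and $U=\mathfrak U(\cdot,W)$ satisfy (2.3) under every $\mathbb P\in\mathfrak P$.

### 2.3 Stratonovich interpretation

If the columns of $\sigma$ commute, then $\Theta_x(v)$ is given by the flow of the vector field $\sigma v$. In that case (2.3) is the Stratonovich equation $dX=\sigma(X)\circ dV+b\,dt$. On the line, $\Theta_x$ would be the inverse Lamperti transformation used by Karatzas and Ruf.

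Under Wiener measure, the correction term in (2.3) is $\frac12\sum_i\int\kappa_{ii}(X)\,dt$. It can therefore be absorbed into $b$.

## 3 Continuity of the input-output map

**Theorem 3.1 (A Doss–Sussmann-type result without commutativity).** *Assume (A1)–(A3), and fix $x_0\in\mathbb R^N$ and $\varepsilon>0$. Then (2.3) has a pathwise solution up to rotation $(\mathfrak X,\mathfrak U)$ with the following properties:*

1. *the map $\mathfrak X:\Omega\to\Xi$ is continuous at every $\omega\in\Omega$;*
2. *$|\mathfrak U(t,\omega)-\mathrm{Id}|\le\varepsilon$ for all $(t,\omega)$.*

The proof is given in Section 6. It obtains $\mathfrak X$ as the limit of a deterministic recursion.

**Corollary 3.2 (Continuous realization of diffusions).** *Let $\mu$ satisfy (A3), and let $X^*$ solve the Itô equation*
$$
dX^*=\sigma(X^*)\,dW+\mu(t,X^*)\,dt,\qquad X^*(0)=x_0,
$$
*under $\mathbb P_*$. For every $\varepsilon>0$ there is a continuous non-anticipative map $\mathfrak X:\Omega\to\Xi$ such that $X=\mathfrak X(W)$ solves the same equation for another Brownian motion in the filtration of $W$. In particular, $X$ has exactly the law of $X^*$. Moreover,*
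$$
\mathbb E_*\sup_{t\le T}|X(t)-X^*(t)|^2\le C_T\,\varepsilon^2,\qquad T<\infty,
$$
*with $C_T$ independent of $\varepsilon$.*

*Proof.* Apply the theorem with $b=\mu-\frac12\sum_i\kappa_{ii}$. By Lévy's characterization $V$ is a Brownian motion, and (2.3) becomes $dX=\sigma(X)\,dV+\mu\,dt$. This equation is unique in law. For the estimate, write
$$
\sigma(X)U-\sigma(X^*)=(\sigma(X)-\sigma(X^*))U+\sigma(X^*)(U-\mathrm{Id}),
$$
and use the inequalities of Doob and Gronwall. ∎

**Corollary 3.3 (Wong–Zakai approximations of arbitrary type).** *Let $W_k$ be processes with absolutely continuous paths, not necessarily adapted. Suppose that they converge in $\Omega$ to a semimartingale $W$, almost surely, in probability, or in law. Then the solutions of the ordinary integral equations*
$$
X_k(\cdot)=x_0+\int_0^\cdot\Big(\sigma(X_k(t))\,\mathfrak U(t,W_k)\,\dot W_k(t)+b(t,X_k(t))\Big)\,dt
$$
*converge in the same sense to the solution $\mathfrak X(W)$ of (2.3).*

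*Proof.* These equations have unique solutions, since their coefficients are Lipschitz. The theorem, applied to point masses, identifies $X_k$ with $\mathfrak X(W_k)$. Now use the continuity of $\mathfrak X$. ∎

No condition is placed on the areas swept out by the $W_k$. In the same way, a large deviation principle on $\Omega$ with good rate function passes to the outputs by the contraction principle. The map also accepts non-semimartingale inputs, such as fractional Brownian motion with any Hurst index.

**Remark 3.4 (Scope).** The theorem does not make the classical Itô map, for which $U\equiv\mathrm{Id}$, continuous. That is impossible without commutativity. We do not know whether (A2) is necessary, and we claim no modulus of continuity for $\mathfrak X$.

## 4 Examples

**Example 4.1 (Curvature).** For $N=d$, the process $X$ is, under $\mathbb P_*$, Brownian motion with drift $b$ for the metric $(\sigma\sigma^\top)^{-1}$.

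If this metric is not flat, as for $\sigma(x)=(2+\cos x_1)\,\mathrm{Id}$ in the plane, no smooth rotation of the form $U(X(t))$ can give continuity from every initial point. Indeed, the inputs $k^{-1}(\cos k^2t-1,\sin k^2t)$, placed in two coordinates, tend to zero. In the limit they create a drift equal to half the bracket of the corresponding columns of $\sigma U$. Continuity would force these columns to commute, and a metric with a commuting orthonormal frame is flat. Thus the theorem cannot be reduced to that of Doss and Sussmann by a smooth change of frame.

By modifying the coefficients outside a compact set, we also cover every smooth non-degenerate diffusion on a domain, up to its exit from that set.

**Example 4.2 (Kinetic systems).** Let $X=(X',X'')\in\mathbb R^d\times\mathbb R^{N-d}$. Suppose that the noise acts only on $X'$, through a uniformly invertible matrix depending on $(X',X'')$. Then (A2) holds. This includes equations of Langevin type with multiplicative noise. Taking time as a coordinate of $X''$, it also includes time-dependent dispersions.

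## 5 Lamperti transformations and steering

### 5.1 Basic properties of the space transformations

For a smooth function $h$, let $Dh(x)$ and $D^2h(x)$ be the gradient and Hessian at $v=0$ of $v\mapsto h(\Theta_x(v))$. Thus $Dh=\sigma^\top\nabla h$. We call $h$ a *Lamperti function* if $|Dh|\equiv1$. On the line, this is the defining property of the Lamperti transformation.

**Lemma 5.1.** *Let $h$ be a Lamperti function near $x$, and set $\nu=Dh(x)$. Then $D^2h(x)\nu=0$, and for small $v$,*
$$
\Big|h(\Theta_x(v))-h(x)-\langle\nu,v\rangle-\tfrac12\langle D^2h(x)v,v\rangle\Big|\le C\,|v|\,|P_\nu v|^2. \tag{5.1}
$$
*Here $C$ depends only on $\sigma$ and on bounds for the first three derivatives of $h$. The same holds for solutions of $|\nabla u|\equiv1$ in $\mathbb R^d$, with $z+v$ in place of $\Theta_x(v)$.*

*Proof.* Along a solution of $\dot x=\sigma(x)Dh(x)$, the vector $p=Dh(x)$ satisfies
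$$
\dot p_k=\tfrac12\,\sigma_k\cdot\nabla|Dh|^2+\sum_{i,j}\lambda_{ik}^jp_ip_j .
$$
The first term vanishes, so this curve is a geodesic.

Hence $f(v)=h(\Theta_x(v))-h(x)$ satisfies $f(t\nu)=t$. We also have $|f(v)|\le|v|$. Thus $f$ touches $|v|$ or $-|v|$ at each nonzero point of the line $\mathbb R\nu$, and so $\nabla f=\nu$ on that line. In particular $\nabla^2f(0)\nu=0$.

Now expand $f$ about the point $\langle\nu,v\rangle\nu$ in the direction $P_\nu v$. The Hessian at the intermediate point is $\nabla^2f(0)+O(|v|)$, which gives (5.1). The Euclidean statement is the case $\sigma=\mathrm{Id}$. ∎

The remainder in (5.1) vanishes quadratically along the line $\mathbb R\nu$. This is what will allow inputs of unlimited roughness.

**Coordinates.** Fix $o\in\mathbb R^N$. The map $(v,\xi)\mapsto\Theta_{o+\xi}(v)$, with $\xi$ orthogonal to the range of $\sigma(o)$, is a diffeomorphism near the origin. Write its inverse as $x\mapsto(\alpha(x),\gamma(x))$; for $N=d$ there is no $\gamma$. Then
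$$
\alpha(\Theta_o(v))=v,\qquad \nabla\alpha(o)\sigma(o)=\mathrm{Id},\qquad \gamma(\Theta_x(v))=\gamma(x)
$$
for $x$ near $o$ and small $v$. The last identity holds because the level sets of $\gamma$ are pieces of leaves.

Choose $K\ge1$, independent of $o$, such that $|\sigma|\le K$, $|b|\le K$ and, near $o$,
$$
|x-x'|\le K\big(|\alpha(x)-\alpha(x')|+|\gamma(x)-\gamma(x')|\big). \tag{5.2}
$$

**Two families of distance functions.** For $\nu\in\mathbb S$ and symmetric $H$ with $|H|\le1$, let $\Sigma_{\nu,H}$ be the part near $0$ of the quadric $\langle\nu,z\rangle+\frac12\langle Hz,z\rangle=0$.

- Let $u_{\nu,H}$ be the signed Euclidean distance from $\Sigma_{\nu,H}$, increasing in the direction $\nu$.
- For $e\in\mathbb S$ and $\eta\in[0,1]$, let $h_e^\eta$ be the signed distance, measured within each leaf, from the hypersurface $\{x:\alpha(x)\in\Sigma_{e,\eta P_e}\}$. It is oriented so that $Dh_e^\eta(o)=e$.

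Apply the inverse function theorem to the normal exponential maps of these hypersurfaces. It shows that the two families, like $\alpha$ and $\gamma$, are defined on balls of a fixed radius about $0$ and $o$. They are smooth in all arguments and parameters, with derivatives bounded uniformly in $o$. By Gauss' lemma, $|\nabla u_{\nu,H}|=1$ and $|Dh_e^\eta|=1$.

Their Hessians annihilate their gradients by Lemma 5.1, and they vanish on the given hypersurfaces. These two facts determine their expansions to second order:
$$
u_{\nu,H}(0)=0,\quad\nabla u_{\nu,H}(0)=\nu,\quad\nabla^2u_{\nu,H}(0)=H\qquad\text{if }H\nu=0,
$$
$$
h_e^\eta(o)=0,\quad\nabla h_e^\eta(o)=\nabla\alpha(o)^\top e,\quad D^2h_e^\eta(o)=\eta P_e .
$$
Consequently, at points within distance $O(R)$ of $o$,
$$
\nabla h_e^\eta=\nabla\alpha^\top e+O(R),\qquad Dh_e^\eta=e+O(R),\qquad D^2h_e^\eta=O(\eta+R). \tag{5.3}
$$
The same reasoning applied to $\partial_\eta h_e^\eta$ gives
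$$
h_e^\eta-h_e^0=O(\eta R),\qquad \nabla h_e^\eta-\nabla h_e^0=O(\eta R),\qquad D^2h_e^\eta-D^2h_e^0=\eta P_e+O(\eta R). \tag{5.4}
$$
These estimates also hold with up to two derivatives in $e$.

### 5.2 Preview of the construction

We shall compare geodesic Euler schemes whose input increments have sizes $r$ and $r/2$. Left alone, the two schemes can drift apart, because there is no bound on the number of small loops in the input.

We measure their separation in each direction $e$ by a difference of Lamperti functions. We then rotate the increments of the finer scheme so that the largest of these differences is stationary to first order. A small gap between the curvatures of the level sets makes the second-order term favorable, and Lemma 5.1 lets that term absorb the remainder. The separation therefore stays of order $r$, whatever the number of steps.

### 5.3 The steering lemma

Let $L\ge1$ and $0<r\le R$, and set
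$$
\eta=Lr,\qquad h_e=h_e^0,\qquad \tilde h_e=h_e^{2\eta}.
$$
A *configuration* is a tuple $\mathcal C=(y,z,B,x)\in\mathbb R^N\times\mathbb R^d\times\mathbb R^N\times\mathbb R^N$ with
$$
|y-o|\le R,\qquad |z|\le r,\qquad |B|\le Kr,\qquad |x-y|\le7Kr.
$$
Here $Y=\Theta_y(z)+B$ will be the position of the coarse scheme, and $x$ that of the fine scheme. Put $E=\alpha(x)-\alpha(Y)$, and define
$$
\nu_e=D\tilde h_e(y),\qquad H_e=D^2\tilde h_e(y)-\eta P_{\nu_e},\qquad \ell_e=u_{\nu_e,H_e}.
$$
Note that $H_e\nu_e=0$. Finally, set
$$
\phi_e(\mathcal C)=h_e(x)-\tilde h_e(y)-\ell_e(z)-\langle\nabla\tilde h_e(y),B\rangle,\qquad \phi=\max_{e\in\mathbb S}\phi_e. \tag{5.5}
$$

**Lemma 5.2 (Steering).** *There are constants $L$, $C$ and $R_*>0$, depending only on $\sigma$ and $b$, such that the following hold for all $o$, all $0<r\le R\le R_*$, and every configuration $\mathcal C$.*

*(a) $\big|\phi(\mathcal C)-|E|\big|\le r/4$.*

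*(b) $h_e(x)-\tilde h_e(Y)\le\phi_e(\mathcal C)+Cr|B|$ for all $e\in\mathbb S$.*

*(c) There is a matrix $Q\in SO(d)$, depending continuously on $(o,\mathcal C)$, such that $|Q-\mathrm{Id}|\le Cr$ and*
$$
\phi\big(y,z+v,B,\Theta_x(Qv)\big)\le\max\{\phi(\mathcal C),2r\}
$$
*whenever $|v|\le r$ and $|z+v|\le r$.*

*Proof.* We assume that $LR\le1$, and that $LR$ is small enough for all the functions above to be defined. Then $\eta\le1$ and $\eta R\le r$. The constants in this proof do not depend on $o$, $L$, $R$ or $r$. We shall choose $L$ large, and then $R_*$ small.

*Step 1: Dependence on the direction.* By (5.3) and (5.4), the following hold in $C^2(\mathbb S)$:
$$
\begin{aligned}
h_e(x)-h_e(y)&=\langle e,\alpha(x)-\alpha(y)\rangle+O(Rr), & h_e(y)-\tilde h_e(y)&=O(LRr),\\
\langle\nabla\tilde h_e(y),B\rangle&=\langle e,\nabla\alpha(y)B\rangle+O(Rr), & \ell_e(z)&=\langle e,z\rangle+O(Rr).
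\end{aligned}
$$
Also $\alpha(Y)-\alpha(y)=z+\nabla\alpha(y)B+O(Rr)$. Therefore
$$
\phi_e=\langle e,E\rangle+\psi(e),\qquad \delta:=\|\psi\|_{C^2(\mathbb S)}\le CLRr.
$$
This gives (a) once $LR_*$ is small.

Let $e_*$ maximize $\phi_e$. Then $\langle E,e_*\rangle\ge|E|-2\delta$, and the tangential gradient of $\psi$ at $e_*$ is $-P_{e_*}E$. Since $\langle e_*,e-e_*\rangle=-\frac12|e-e_*|^2$, Taylor's formula on $\mathbb S$ yields
$$
\phi_e\le\phi-\big(\tfrac12|E|-C\delta\big)|e-e_*|^2.
$$
So, for $LR_*$ small,
$$
\phi_e\le\phi-\tfrac14|E|\,|e-e_*|^2\qquad\text{whenever }|E|\ge r/2. \tag{5.6}
$$
On this set the maximizer $e_*$ is unique, and hence continuous in $(o,\mathcal C)$.

*Step 2: Proof of (b).* Apply Lemma 5.1 to $\tilde h_e$ at $y$ and to $\ell_e$ at $0$. The two gradients agree, and the two Hessians differ by $\eta P_{\nu_e}$. Thus, for $L$ large,
$$
\tilde h_e(\Theta_y(z))-\tilde h_e(y)-\ell_e(z)\ge\big(\tfrac L2-C\big)\,r\,|P_{\nu_e}z|^2\ge0.
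$$
Moreover, $\tilde h_e(Y)-\tilde h_e(\Theta_y(z))=\langle\nabla\tilde h_e(y),B\rangle+O(r|B|)$. Together these prove (b).

*Step 3: The rotation.* Consider the unit vectors $p_e=Dh_e(x)$ and $q_e=\nabla\ell_e(z)$. In $C^1(\mathbb S)$ we have
$$
p_e=Dh_e(y)+O(r),\qquad Dh_e(y)=\nu_e+O(\eta R),\qquad q_e=\nu_e+O(r).
$$
Hence $p_e-q_e=O(r)$ in $C^1(\mathbb S)$.

Fix a continuous function $\chi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$. If $|E|<r/2$, set $Q=\mathrm{Id}$. Otherwise, let $Q$ rotate the plane spanned by $q_{e_*}$ and $p_{e_*}$ through the fraction $\chi(|E|/r)$ of the angle from $q_{e_*}$ to $p_{e_*}$, fixing the orthogonal complement. If the two vectors coincide, this is again the identity.

Then $Q$ is continuous in $(o,\mathcal C)$, and $|Q-\mathrm{Id}|\le Cr$. The mismatch $\zeta_e=Q^\top p_e-q_e$ is $O(r)$ in $C^1(\mathbb S)$, and it vanishes at $e_*$ if $|E|\ge r$. Consequently,
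$$
|\zeta_e|\le Cr\ \text{ always},\qquad |\zeta_e|\le Cr\,|e-e_*|\ \text{ if }|E|\ge r. \tag{5.7}
$$

*Step 4: One step in a fixed direction.* Fix $e$, and drop it from $p_e$, $q_e$ and $\zeta_e$. Put
$$
A=Q^\top D^2h_e(x)\,Q,\qquad A'=\nabla^2\ell_e(z),\qquad w=P_qv.
$$
Both $\nu_e$ and $q$ equal $e+O(R)$, and $\eta R\le r$. So (5.4) gives
$$
A'-A=H_e-D^2h_e(y)+O(r)=2\eta P_e-\eta P_{\nu_e}+O(r)=\eta P_q+O(r). \tag{5.8}
$$
By Lemma 5.1, $A'q=0$ and $A(q+\zeta)=0$. Since $q$ and $q+\zeta$ are unit vectors, we have $P_{q+\zeta}v=w+O(|\zeta|)$ and $\langle\zeta,q\rangle=-\frac12|\zeta|^2$. It follows that
$$
\langle\zeta,v\rangle\le|\zeta||w|+|\zeta|^2,\qquad
\langle Av,v\rangle=\langle Aw,w\rangle+O(|\zeta||w|+|\zeta|^2),\qquad
\langle A'v,v\rangle=\langle A'w,w\rangle.
$$
The step changes $\phi_e$ by
$$
\Delta_e=h_e(\Theta_x(Qv))-h_e(x)-\big(\ell_e(z+v)-\ell_e(z)\big).
$$
Apply (5.1) to $h_e$ at $x$ and to $\ell_e$ at $z$, and use (5.8). For $L$ large we obtain
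$$
\begin{aligned}
\Delta_e&\le\langle\zeta,v\rangle+\tfrac12\langle(A-A')v,v\rangle+Cr\big(|w|^2+|\zeta|^2\big)\\
&\le-\big(\tfrac L2-C\big)\,r\,|w|^2+C|\zeta||w|+C|\zeta|^2\ \le\ \frac{C|\zeta|^2}{Lr}.
\end{aligned}
$$
The last inequality follows by maximizing over $|w|$ and using $Lr\le1$.

*Step 5: Conclusion.* By (5.7), we can fix $L$ so large that $\Delta_e\le r/4$ always, and $\Delta_e\le\frac r4|e-e_*|^2$ when $|E|\ge r$. We then fix $R_*$.

If $|E|\ge r$, then (5.6) gives $\phi_e+\Delta_e\le\phi$ for every $e$. If $|E|<r$, then (a) gives $\phi_e+\Delta_e\le 3r/2$. This proves (c). ∎

## 6 The proof of Theorem 3.1

Let $r_n=2^{-n}r_0$ and $R=11Kr_0$. The number $r_0>0$ will be taken small, depending only on $\sigma$, $b$ and $\varepsilon$. In particular, we require $R\le R_*$.

### 6.1 The recursion

For $r>0$, let $\tau_r(s,\omega)$ be the unique $t>s$ such that
$$
t-s+\max_{s\le s'\le t}|\omega(s')-\omega(s)|=r.
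$$
The left-hand side is jointly continuous and strictly increasing in $t$. Hence $\tau_r$ is jointly continuous.

Set $T_0=0$ and $T_{j+1}=\tau_{r_0}(T_j,\omega)$. The *blocks* $[T_j,T_{j+1}]$ are the intervals of level $0$. To obtain the intervals of level $n+1$, subdivide each interval $I=[s_I,t_I]$ of level $n$ by iterating $s\mapsto\tau_{r_{n+1}}(s,\omega)\wedge t_I$, starting from $s_I$. By uniform continuity of $\omega$ on compacts, $T_j\to\infty$, and each subdivision reaches $t_I$ after finitely many steps.

We construct the output one block at a time. Fix a block $[S,T]$, and let $o$ be the value of the output at time $S$, with $o=x_0$ for the first block. To each interval $I$ of level $n$ in this block we shall attach a matrix $U_I\in SO(d)$. These matrices determine a path $X^n$, with $X^n(S)=o$, by
$$
X^n(t)=\Theta_{y_I}\big(U_I(\omega(t)-\omega(s_I))\big)+\int_{s_I}^tb(s,y_I)\,ds,\qquad t\in I,\quad y_I=X^n(s_I). \tag{6.1}
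$$
Note that $|X^n(t)-y_I|\le Kr_n$ on $I$. We write $U^n(t)=U_I$ for $t\in[s_I,t_I)$.

At level $0$, take $U_I=\mathrm{Id}$. Given level $n$, define for $t\in I$
$$
\mathcal C_I(t)=\Big(y_I,\ \ U_I(\omega(t)-\omega(s_I)),\ \ \int_{s_I}^tb(s,y_I)\,ds,\ \ X^{n+1}(t)\Big).
$$
For the successive intervals $J\subset I$ of level $n+1$, set
$$
U_J=Q\big(\mathcal C_I(s_J)\big)\,U_I, \tag{6.2}
$$
where $Q$ is given by Lemma 5.2 with $r=r_n$.

**Proposition 6.1.** *If $r_0$ is small enough, the recursion is well defined. For every $\omega\in\Omega$, every block and every $n$,*
$$
\sup_{[S,T]}|X^{n+1}-X^n|\le5Kr_n,\qquad \sup_{[S,T)}|U^{n+1}-U^n|\le Cr_n. \tag{6.3}
$$

*Proof.* We argue by induction on $n$, and write $r=r_n$. The bounds at the earlier levels give $|X^n-o|\le Kr_0+10Kr_0=R$. For $\mathcal C_I(t)$, the point $Y$ of Section 5.3 is exactly $X^n(t)$.

We go through the intervals $J$ of level $n+1$ in chronological order. Suppose that the first bound in (6.3) holds up to time $s_J$, as it does for $s_J=S$. Write $(y,z,B,x)=\mathcal C_I(s_J)$.

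Then $|x-y|\le6Kr$, so this tuple is a configuration and $U_J$ is defined. For $t\in J$ we have $|X^{n+1}(t)-y|\le7Kr$. Thus $\mathcal C_I(t)$ is a configuration as well.

*Motion during $J$.* For $t\in J$, put
$$
v=U_I(\omega(t)-\omega(s_J)),\qquad B'=\int_{s_J}^tb(s,x)\,ds,\qquad B''=\int_{s_J}^tb(s,y)\,ds.
$$
Then $|v|\le r$, $|z+v|\le r$, and
$$
\mathcal C_I(t)=\big(y,\ z+v,\ B+B'',\ \Theta_x(Qv)+B'\big).
$$
Within distance $O(r)$ of $y$, we have $\nabla h_e-\nabla\tilde h_e(y)=O(r)$ by (5.4). Also $B'-B''=O(r(t-s_J))$ by (A3). The terms $B'$ and $B''$ therefore change each $\phi_e$ by $O(r(t-s_J))$. Lemma 5.2(c) now gives
$$
\phi(\mathcal C_I(t))\le\max\{\phi(\mathcal C_I(s_J)),2r\}+Cr\,(t-s_J).
$$

*Passing to the next interval of level $n$.* At time $t_I$, the configuration is replaced by $(Y,0,0,X^{n+1}(t_I))$. By Lemma 5.2(b), this increases $\phi$ by at most $Cr(t_I-s_I)$.

Initially $\phi=0$, and the block has length at most $r_0$. Adding all contributions up to time $t\in J$, we find
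$$
\phi(\mathcal C_I(t))\le2r+Cr\,r_0\le3r
$$
for $r_0$ small. By Lemma 5.2(a),
$$
|\alpha(X^{n+1}(t))-\alpha(X^n(t))|\le4r.
$$

*The coordinate $\gamma$.* This coordinate is unchanged by geodesic steps. So (6.1) gives
$$
\gamma(X^n(t))-\gamma(y_I)=\int_{s_I}^t\nabla\gamma(y_I)\,b(s,y_I)\,ds+O\big(r(t-s_I)\big),
$$
and the same identity holds at level $n+1$. At each time so far, the base points of the two levels have been within $6Kr$ of each other. Summing over intervals yields
$$
|\gamma(X^{n+1}(t))-\gamma(X^n(t))|\le Cr\,r_0\le r.
$$

By (5.2), the first bound in (6.3) extends to $J$. The second follows from (6.2) and Lemma 5.2(c). ∎

Thus $X^n$ and $U^n$ converge uniformly on the block, at a rate independent of $\omega$. We call the limits $\mathfrak X(\omega)$ and $\mathfrak U(\cdot,\omega)$, and use $\mathfrak X(\omega)(T)$ as the initial point of the next block.

The function $\mathfrak U(\cdot,\omega)$ is right-continuous and takes values in $SO(d)$. It satisfies $|\mathfrak U-\mathrm{Id}|\le2Cr_0\le\varepsilon$ for $r_0$ small, which is claim 2.

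### 6.2 Continuity and non-anticipativity

Continue each subdivision indefinitely, so that all but finitely many of its intervals reduce to the right endpoint of their parent. Formula (6.2) also applies to these degenerate intervals, and they have no effect on the paths. The intervals are then labelled by finite words of positive integers, and their endpoints are continuous functions of $\omega$.

Let $\mathcal K\subset\Omega$ be compact. By equicontinuity, $\tau_r(s,\omega)-s$ is bounded away from zero for $\omega\in\mathcal K$ and bounded $s$. Hence, on a given block and at a given level, one finite set of labels suffices for all $\omega\in\mathcal K$.

Suppose that the initial point $o$ of the block depends continuously on $\omega$. Since $Q$ is continuous, induction on the level and then along these labels shows that every $y_I$ and $U_I$ is continuous on $\mathcal K$. Therefore
$$
X^n((t\vee S)\wedge T)=o+\sum_I\Big[\Theta_{y_I}\big(U_I(\omega(t\wedge t_I)-\omega(t\wedge s_I))\big)-y_I+\int_{t\wedge s_I}^{t\wedge t_I}b(s,y_I)\,ds\Big] \tag{6.4}
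$$
is jointly continuous on $[0,\infty)\times\mathcal K$. By (6.3), so is its limit. In particular, the initial point of the next block is continuous in $\omega$.

For $\omega\in\mathcal K$, a bounded number of blocks covers any bounded time interval. So $\mathfrak X$ is continuous on $\mathcal K$. Since $\Omega$ is metrizable, $\mathfrak X$ is continuous on $\Omega$. This is claim 1.

The same argument shows that each $U_I$ is continuous on $\Omega$. Hence the maps $U^n=\sum_IU_I\mathbf 1_{[s_I,t_I)}$, and their limit $\mathfrak U$, are Borel.

Finally, $\omega|_{[0,t]}$ determines the partition points in $[0,t]$. By (6.1) and (6.2), it also determines $X^n$ and $U^n$ on $[0,t]$. Thus $\mathfrak X$ and $\mathfrak U$ are non-anticipative, and the partition points are bounded stopping times.

### 6.3 Identification of the stochastic integral equation

Fix $\mathbb P\in\mathfrak P$ and a block $[S,T]$. For $s\in[s_I,t_I)$ at level $n$, write $\lfloor s\rfloor=s_I$ and $Y^n(s)=y_I$. Set
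$$
V^n=\int_S^\cdot U^n\,dW,\qquad v_I=V^n(t\wedge t_I)-V^n(t\wedge s_I).
$$
By (2.2) and (6.4), for $t\in[S,T]$,
$$
X^n(t)=o+\int_S^t\sigma(Y^n)\,dV^n+\frac12\sum_{i,j}\sum_I\kappa_{ij}(y_I)\,v_{I,i}v_{I,j}+\int_S^tb(s,Y^n)\,ds+O\Big(r_n\sum_I|v_I|^2\Big).
$$
Itô's product rule gives
$$
\sum_I\kappa_{ij}(y_I)\,v_{I,i}v_{I,j}=\int_S^t\kappa_{ij}(Y^n)\,d\langle V^n_i,V^n_j\rangle+M^n_{ij}(t)+M^n_{ji}(t),
$$
where
$$
M^n_{ij}(t)=\int_S^t\kappa_{ij}(Y^n(s))\big(V^n_i(s)-V^n_i(\lfloor s\rfloor)\big)\,dV^n_j(s).
$$

We use the dominated convergence theorem for stochastic integrals (Revuz and Yor, 1999, Theorem IV.2.12). It states that integrals of uniformly bounded progressive integrands that tend to zero pointwise, against a fixed continuous semimartingale, tend to zero in probability, uniformly on compacts.

As an integral against $W$, each $M^n_{ij}$ has an integrand bounded by $Cr_n$. Hence $M^n_{ij}\to0$. The same computation shows that $\sum_I|v_I|^2$ is bounded in probability, so the remainder term tends to zero.

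Finally, $Y^n\to X=\mathfrak X(W)$ and $U^n\to U=\mathfrak U(\cdot,W)$ uniformly on the block. We can therefore pass to the limit in all remaining terms, and obtain (2.3) on $[S,T]$. Summing over the blocks completes the proof of Theorem 3.1. ∎
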